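# Coulomb interactions and the onset of pion condensation in a dense neutrino gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how electromagnetism changes the boundary of the pion-condensed phase of neutral QCD with neutrinos. On one part of the boundary, which includes the case of flavor equilibrium, we prove that the accepted second-order onset of a fully condensed pion gas does not exist. Either the pion density jumps, or the condensate fraction vanishes at threshold. Where the boundary runs through a dense lepton plasma the transition survives, and we compute its position through order $\alpha^{3/2}$. We also show that for ideal gases heating never induces condensation, contrary to an earlier claim.

## I. Introduction

Charged pions condense in QCD when the isospin chemical potential exceeds their mass [1]. Abuki, Brauner and Warringa showed that a degenerate neutrino gas can provide this chemical potential in neutral matter [2]. They obtained the phase boundary in the plane of the two lepton number chemical potentials, and found a second-order transition all along it.

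Their mechanism underlies later work on the early universe [3, 4] and on pion stars [5–7]. In these studies the charged leptons form a free gas. Reference [6] adds the electromagnetic term responsible for the pion mass splitting and again finds a second-order onset. Reference [5] suggests that the remaining electromagnetic effects can be included perturbatively.

Here we ask what becomes of the phase boundary when pions and leptons interact through the Coulomb force. In Sec. II we show that perturbation theory works on the two curved branches of the boundary, and we calculate their displacement. We also reconsider the effect of temperature. On the two straight segments that join the branches, the density of charged particles vanishes and the Coulomb force is not a perturbation. Our main result, stated in Sec. III and proved in Sec. IV, is a bound on the condensate fraction that rules out the transition of Ref. [2] on these segments.

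Similar systems have been studied in other settings. At high density charged bosons are almost completely condensed [8], which has been applied to helium dwarfs [9]. At positive temperature and exponentially small density, Coulomb matter is a gas of bound clusters [10–12]. Those theorems concern chemical potentials below the zero-temperature threshold, while we need the ground state above it. Our bound requires no assumption about which atoms, molecules or liquids are formed.

## II. Pion condensation

We first recall the phase diagram without electromagnetism. In equilibrium the neutrinos of flavor $\ell=e,\mu$ have chemical potential $\mu_{L_\ell}$, the negative leptons have $\mu_{L_\ell}-\mu_Q$, and the $\pi^+$ has $\mu_Q$. We take $|\mu_B|<m_p-m_\pi$, so that baryons are absent at $T=0$. All masses are physical masses. With

$$
x_\ell=\mu_{L_\ell}-m_\pi,\qquad \Phi_m(x)=\operatorname{sgn}(x)\,(x^2-m^2)_+^{3/2},
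$$

a $\pi^+$ condensate is present at $T=0$ if [2]

$$
\Phi_{m_e}(x_e)+\Phi_{m_\mu}(x_\mu)>0. \tag{1}
$$

The boundary of this region has two curved branches, $(x_e,x_\mu)=\pm(E_e,-E_\mu)$ with $E_\ell=\sqrt{k^2+m_\ell^2}$. On them the normal phase is an $e^-\mu^+$ or $e^+\mu^-$ plasma with common Fermi momentum $k>0$. The branches are joined by two straight segments,

$$
x_e=m_e,\ \ |x_\mu|\le m_\mu\qquad\text{and}\qquad x_\mu=m_\mu,\ \ |x_e|\le m_e. \tag{2}
$$

The line of flavor equilibrium, $\mu_{L_e}=\mu_{L_\mu}$, crosses the first segment. This crossing also marks the surface of the flavor-equilibrated pion stars of Refs. [5, 6].

### A. Curved branches at $T=0$

For $k\gg\alpha m_\pi\approx1$ MeV we will show that the branches move to

$$
x_e=\Sigma\pm(E_e+X_e),\qquad x_\mu=\Sigma\mp(E_\mu+X_\mu), \tag{3}
$$

where

$$
X_\ell=\frac{\alpha}{2\pi}\Big[k-\frac{3m_\ell^2}{E_\ell}\operatorname{arsinh}\frac{k}{m_\ell}\Big],\qquad
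\Sigma=-\frac{\alpha m_D}{2},\qquad m_D^2=\frac{4\alpha}{\pi}k(E_e+E_\mu). \tag{4}
$$

The omitted terms are of order $\alpha^2$, up to logarithms.

The Hartree energy vanishes in neutral matter. To order $\alpha$, each lepton species therefore acquires only the exchange energy density [13]

$$
-\frac{\alpha}{4\pi^3}\Big[k^4-\frac32\Big(kE_\ell-m_\ell^2\operatorname{arsinh}\frac{k}{m_\ell}\Big)^2\Big].
$$

Its derivative with respect to the density $k^3/3\pi^2$ is $X_\ell$.

A single pion has no exchange energy, but it polarizes the plasma. Let $S(q,\omega)$ be the structure factor of the lepton charge density. Second-order perturbation theory for a pion at rest gives

$$
\Sigma=-\int\!\frac{d^3q}{(2\pi)^3}\Big(\frac{4\pi\alpha}{q^2}\Big)^2\int_0^\infty\! d\omega\,\frac{S(q,\omega)}{\omega+q^2/2m_\pi}.
$$

The integral is dominated by $q\sim m_D$ and $\omega\sim v_\ell q$, with $v_\ell=k/E_\ell$. There the recoil term is of relative order $m_D/(m_\pi v_\mu)\propto\alpha^{1/2}$. Without it, the frequency integral is half the static response, and we obtain the Debye shift

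$$
\Sigma=-\frac12\int\!\frac{d^3q}{(2\pi)^3}\,\frac{4\pi\alpha}{q^2}\,\frac{m_D^2}{q^2+m_D^2}=-\frac{\alpha m_D}{2}.
$$

Recoil, momenta $q\gg m_D$, transverse photons and lepton correlations first contribute at order $\alpha^2$, up to logarithms. Setting to zero the energy cost of $\nu_\ell\to\ell^-\pi^+$ or $\nu_\ell\ell^+\to\pi^+$ now yields Eq. (3).

Let us raise both $\mu_{L_\ell}$ by a small amount $\delta$ beyond the boundary. A pion density $n$ then changes the thermodynamic potential by

$$
\Delta\Omega=-\delta\,n+\frac12\Big(\frac{1}{4f_\pi^2}+\frac{4\pi\alpha}{m_D^2}\Big)n^2 .
$$

The first term in parentheses is the leading strong repulsion [1], and the second is the screened Coulomb repulsion. The Born parameter $\alpha m_\pi/m_D$ of the latter is small for $k\gg\alpha m_\pi$. The pions thus form a weakly repulsive Bose gas, and the transition remains continuous.

Reference [2] singles out two points on the $e^-\mu^+$ branch: $\mu_{L_\mu}=0$, and vanishing muon lepton number density. Both obey $\mu_{L_\mu}=\lambda k$, with $\lambda=0$ and $\lambda=2^{1/3}$ respectively. Expanding Eq. (3), we find that the critical $\mu_{L_e}$ shifts by

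$$
\Sigma+X_e+v_e\,\frac{\Sigma-X_\mu}{v_\mu+\lambda}.
$$

With $m_\pi=139.570$ MeV, $m_\mu=105.658$ MeV and $m_e=0.511$ MeV this gives, in MeV:

| | $k$ | $X_e$ | $X_\mu$ | $\Sigma$ | $\mu_{L_e}$, free | $\mu_{L_e}$, corrected |
|---|---|---|---|---|---|---|
| $\mu_{L_\mu}=0$ | 91.19 | 0.106 | −0.112 | −0.051 | 230.77 | 230.91 |
| $n_{L_\mu}=0$ | 24.66 | 0.028 | −0.054 | −0.020 | 164.24 | 164.27 |

The last digit is sensitive to the next order. The second row corresponds to an electron neutrino density of $9.74\times10^{-3}\ \mathrm{fm}^{-3}$. Reference [2] quotes 163 MeV for this case, although its closed formula evaluates to 164.24 MeV.

### B. Phase diagram for $T\ll m_\pi$

Reference [2] concluded that some points of the normal phase become condensed on heating. That estimate omits thermal pions, whose density at $\mu_Q=m_\pi$ is not exponentially small. The numerical trajectories of Ref. [4] do include them. Here we prove that they remove the effect everywhere in the plane.

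We treat pions and leptons as ideal gases, as is appropriate for $\alpha^2m_\pi\ll T\ll m_\pi$. Condensation requires $n_e+n_\mu>n_\pi(T)$, where all densities are net densities at $\mu_Q=m_\pi$. We claim that at every point where Eq. (1) fails, and for every $T>0$,

$$
n_e+n_\mu\le0.88\,n_\pi(T). \tag{5}
$$

The lepton densities increase with $x_\ell$. It therefore suffices to check the curved branches and the corner $(x_e,x_\mu)=(m_e,m_\mu)$. Define

$$
R(k,m,u)=\Phi_m(E+u)+\Phi_m(E-u),\qquad E=\sqrt{k^2+m^2}.
$$

Partial integration of the thermal distributions gives

$$
3\pi^2n_\ell=\pm\int_0^\infty\! du\,K_F(u)R(k,m_\ell,u),\qquad
3\pi^2n_\pi=\frac12\int_0^\infty\! du\,K_B(u)R(0,m_\pi,u).
$$

Here $x_\ell=\pm E_\ell$, $K_F=1/[4T\cosh^2(u/2T)]$ and $K_B=1/[4T\sinh^2(u/2T)]$. Iterating the identity $K_B(u)=K_F(u)+4K_B(2u)$, we can write

$$
3\pi^2n_\pi=\int_0^\infty\! du\,K_F(u)\,R_\pi(u),\qquad R_\pi(u)=\frac12\sum_{j\ge0}2^jR(0,m_\pi,2^{-j}u).
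$$

It remains to compare the integrands.

For the pions, $R(0,m,u)=u^{3/2}[(u+2m)^{3/2}-(u-2m)_+^{3/2}]$. If $u\le2m$, this is at least $(2mu)^{3/2}$, and also at least $3\sqrt3\,mu^2$ because $(u+2m)^3\ge27um^2$. If $u>2m$, it is at least $4\sqrt2\,mu^2$, since $(1+y)^{3/2}-(1-y)^{3/2}$ is concave on $[0,1]$. Hence

$$
R_\pi\ge3\sqrt3\,m_\pi u^2\ \text{ for all }u,\qquad R_\pi\ge(2+2\sqrt2)(m_\pi u)^{3/2}\ \text{ for }u\le2m_\pi. \tag{6}
$$

For the leptons we put $A_\pm=k^2+u^2\pm2Eu$, so that at fixed $k$

$$
\partial_mR=\frac{3um}{E}\Big[A_+^{1/2}-\operatorname{sgn}(E-u)\,(A_-)_+^{1/2}\Big].
$$

The bracket is nonnegative. It is at most $2\sqrt{Eu}$ for $u\le E$, and at most $2u$ for $u>E$. Thus $0\le\partial_mR\le6u\max(u,\sqrt{mu})$.

On the curved branches the total lepton integrand is $\pm[R(k,m_e,u)-R(k,m_\mu,u)]$. At the corner it is $R(0,m_e,u)+R(0,m_\mu,u)$, and $R(0,0,u)=0$. In both cases it is at most

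$$
6\max\big[\bar mu^2,(\bar mu)^{3/2}\big],\qquad \bar m=m_e+m_\mu=0.761\,m_\pi .
$$

By Eq. (6) this is less than $0.88\,R_\pi$ for $u\ge\bar m$, and less than $0.83\,R_\pi$ for $u\le\bar m$. This proves Eq. (5).

The condensed region at any temperature therefore lies inside the one at $T=0$. The displacement is large. In flavor equilibrium the onset moves to $x_e\approx[3\pi^2\zeta(3/2)]^{1/3}(m_\pi T/2\pi)^{1/2}$, which is already 20 MeV at $T=1$ MeV.

## III. Onset on the straight segments

Let us return to $T=0$ and consider one of the segments (2), at a distance much larger than $\alpha^2m_\mu$ from its ends. Near the onset the only charged particles are the $\pi^+$ and one negative lepton $\ell$. This is the electron on the first segment and the muon on the second.

The relevant momenta are of order $\alpha m_r$, where $m_r$ is the reduced mass. The Bohr radius is at least 450 fm, far beyond the range of the strong force. To leading order in $\alpha$ the system is therefore described by

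$$
H=H_0+W_C,\qquad H_0=\sum_a\frac{\mathbf p_a^2}{2m_a},\qquad W_C=\sum_{a<b}\frac{z_az_b}{|\mathbf r_a-\mathbf r_b|}. \tag{7}
$$

The pions are spinless bosons with $z=1$, and the leptons are spin-$\frac12$ fermions with $z=-1$. From here on we use units $\alpha=m_r=1$. The neutrinos also produce uniform weak potentials of order 1 eV, which we absorb in the chemical potential.

Let $\mathcal E(M,N)$ be the infimum of the energy of $M$ pions and $N$ leptons in infinite space. The largest binding energy per pair is

$$
e_0=\sup_{N\ge1}\,[-\mathcal E(N,N)/N].
$$

It is finite by the stability of matter [14]. The $\pi^+\ell^-$ atom shows that $e_0\ge\frac12$.

Our main result is the following. Take any state of $N$ pions and $N$ leptons in a bounded region. Let $N_\varphi$ be the mean number of pions in any normalized orbital $\varphi$. Then

$$
\boxed{\ \frac{N_\varphi}{N}\le C\left[\Big(\frac{\langle H\rangle}{N}+e_0\Big)^{1/7}+\big(N\sup|\varphi|^2\big)^{1/22}\right]\ } \tag{8}
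$$

where $C$ depends only on $m_\pi/m_\ell$. In particular, $C$ is independent of $N$ and of the region.

To see what this implies, we minimize $H-\nu N$ over neutral states in a large box, with $\nu=\mu_{L_\ell}-m_\pi-m_\ell$. For $\nu<-e_0$ the minimizer contains no charged particles.

For $\nu=-e_0+\varepsilon$ with $\varepsilon>0$, there is a neutral cluster confined to a ball for which $\langle H-\nu N\rangle<0$. We fill the box with randomly rotated copies of this ball. By Newton's theorem their mean interaction vanishes [15], so the minimum of $H-\nu N$ is negative and extensive. Since $H-\nu N\ge-\varepsilon N$, the pion density $n$ is positive in the thermodynamic limit.

Pions therefore first appear at

$$
\mu_{L_\ell}=m_\pi+m_\ell-e_0\,\alpha^2m_r, \tag{9}
$$

with units restored. This lies at least 13.5 eV below the first segment and at least 1.6 keV below the second.

Above this threshold the ground state obeys $\langle H\rangle/N+e_0\le\varepsilon$. Let $n_0$ be the density of pions at zero momentum, which measures the squared order parameter in Coulomb gauge. Choosing $\varphi$ constant in Eq. (8), we find

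$$
\frac{n_0}{n}\le C\big(\varepsilon^{1/7}+n^{1/22}\big). \tag{10}
$$

This bound is uniform in the volume, and so it holds in the thermodynamic limit.

The density is nondecreasing in $\varepsilon$ and has a limit as $\varepsilon\to0^+$. There are only two possibilities:

1. The limit is positive. Then the onset is a **first-order transition**.
2. The limit is zero. Then the **condensate fraction $n_0/n$ tends to zero** at the onset.

Without the Coulomb force one has $n\to0$ and $n_0/n\to1$. Equation (10) excludes this behavior, however small $\alpha$ is. The nearly complete condensation of Ref. [8] is expected to return once the lepton Fermi momentum is well above $\alpha m_\pi$.

## IV. Bound on the condensate fraction

In a dilute system, a pion in an extended orbital is usually far from all leptons. We will show that a state of nearly minimal energy contains few such pions. Below, $C$ and $c$ denote positive constants that depend only on the mass ratio. The bound (8) is concave in the state, so it suffices to treat a pure state $\Psi$.

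### A. Known inequalities

For a pair potential $w$ we write $W[w]=\sum_{a<b}z_az_b\,w(|\mathbf r_a-\mathbf r_b|)$. We need four facts.

(i) $\mathcal E$ is subadditive, as one sees by moving two systems apart. Also $\mathcal E(M,0)=0$.

(ii) If $w$ is bounded and continuous with nonnegative Fourier transform, then $W[w]\ge-Nw(0)$ for $2N$ particles.

(iii) If real functions $J_\sigma$ of all coordinates satisfy $\sum_\sigma J_\sigma^2=1$, then [16]

$$
\sum_\sigma\langle J_\sigma\Psi|H_0|J_\sigma\Psi\rangle=\langle H_0\rangle+\sum_{\sigma,a}\frac{\langle|\nabla_aJ_\sigma|^2\rangle}{2m_a}.
$$

(iv) Let $d_j$ be the distance from lepton $j$ to the nearest pion. Baxter's inequality states that $W_C\ge-3\sum_jd_j^{-1}$. The Lieb–Thirring inequality implies $\sum_jd_j^{-1}\le\gamma H_0+C_\gamma(M+N)$ for every $\gamma>0$ [14].

We will cut space with random planes $\hat{\mathbf n}\cdot\mathbf r=s$, drawn from a Poisson process of intensity $2\kappa\,ds\,d\hat{\mathbf n}/4\pi$. The mean number of planes separating two points at distance $r$ is $\kappa r$. The points thus lie in the same cell with probability $e^{-\kappa r}$.

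For $\kappa=1$ this shows that $W_Y=W[e^{-r}/r]$ is the average of the summed Coulomb energies of the cells. Applying Baxter's inequality in each cell gives $W_Y\ge-3\sum_jd_j^{-1}$. By (iv), every state with $M=N$ and $\langle H\rangle\le N$ then satisfies

$$
\langle H_0\rangle\le CN,\qquad|\langle W_C\rangle|\le CN,\qquad\langle W_Y\rangle\ge-CN. \tag{11}
$$

### B. Energy cost of missing pions

Zhislin's theorem says that a charged atom binds a further particle of opposite charge [17]. We need a quantitative version that is uniform in the size of the system:

$$
\mathcal E(M,N)\ge\mathcal E(N,N)+cNp^7,\qquad p=1-M/N\in[0,1]. \tag{12}
$$

To prove it, we take $p>0$, start from any state $\Psi$ with $M$ pions, and place the missing pions on an equipotential shell of the leptons.

**The orbital.** For lepton positions $\mathbf y_j$, put $\rho_j=|\mathbf x-\mathbf y_j|$ and $h(\mathbf x)=\sum_j\rho_j^{-1}$. Choose $\tau>0$, $0<\eta\le\frac13$ and $t\in[\tau,2\tau]$, and set $b=\eta\tau$. Let $\chi$ be a smooth bump supported in $[t,t+b]$, with $\int\chi^2=1$, $\chi^2\le C/b$ and $\int\chi'^2\le C/b^2$. Define

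$$
\psi(\mathbf x)=\frac{\chi(h)\,|\nabla h|}{\sqrt{4\pi N}},\qquad U(\mathbf x)=\frac1N\int ds\,\chi^2(s)\min[h(\mathbf x),s].
$$

Since $h$ is harmonic away from the leptons, $-\nabla^2U=4\pi\psi^2$. Moreover $U\simeq1/|\mathbf x|$ at infinity. Hence $\psi$ is normalized for every lepton configuration, and $U$ is the Coulomb potential of $\psi^2$. We have

$$
U(\mathbf x)\le\bar t/N,\qquad U(\mathbf y_j)=\bar t/N,\qquad \bar t=\int s\,\chi^2(s)\,ds\ge\tau. \tag{13}
$$

Next we bound the kinetic energy. The first derivatives obey

$$
|\nabla h|^2\le h^4,\qquad \sum_j|\nabla_{\mathbf y_j}h|^2\le h^4. \tag{14}
$$

The squared gradient of $|\nabla h|$ with respect to $\mathbf x$ is at most $6(\sum_j\rho_j^{-3})^2\le6h\sum_j\rho_j^{-5}$. The same bound holds for the sum of its squared gradients with respect to the $\mathbf y_j$.

On the shell, $h\le3\tau$ and so $\rho_j\ge1/3\tau$. The integral of $\rho_j^{-5}$ over the shell is therefore at most $18\pi\tau^2$. Gauss's law also gives $\int\chi'(h)^2|\nabla h|^2d^3x=4\pi N\int\chi'^2$. Combining these estimates,

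$$
\int d^3x\Big(|\nabla\psi|^2+\sum_j|\nabla_{\mathbf y_j}\psi|^2\Big)\le C\Big(\frac{\tau^4}{b^2}+\frac{\tau^3}{b}\Big)\le\frac{C\tau^2}{\eta^2}. \tag{15}
$$

**Emptying the shell.** To avoid Bose exchange terms, we first remove the pions that are already in the shell. Let $\beta(h)$ equal $\pi/2$ on $[t,t+b]$ and vanish outside $[t-b,t+2b]$, with $|\beta'|\le C/b$. We apply (iii), assigning to each pion a factor $\sin\beta(h)$ ("marked") or $\cos\beta(h)$ ("unmarked").

Let $D$ be the number of pions with $h\in[t-b,t+2b]$. The cross terms between different pions cancel in the sum over assignments. By Eq. (14), the localization costs at most $C\tau^2\eta^{-2}\langle D\rangle$.

Consider a term with $d$ marked pions. We delete them and treat their coordinates as parameters. This discards only positive energies and their attraction to the leptons, so the energy rises by at most $3\tau d$. The mean of $d$ is at most $\langle D\rangle$.

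**Refilling the shell.** We now add $L=N-M+d$ pions in the orbital $\psi$. The unmarked pions never enter the shell. The terms produced by Bose symmetrization therefore have disjoint supports and do not interfere. The antisymmetry of the leptons is preserved, because $\psi$ is symmetric in the $\mathbf y_j$.

Since $\psi$ is real and normalized, $\int\psi\,\nabla_{\mathbf y_j}\psi\,d^3x=0$. The added kinetic energy is thus at most $L$ times the bound (15). By Eq. (13), the added potential energy is at most

$$
\frac{\bar t}{N}\Big[L(M-d)-LN+\frac{L(L-1)}{2}\Big]\le-\frac{\tau L^2}{2N}\le-\frac{\tau Np^2}{2}.
$$

The resulting states contain $N$ pions and $N$ leptons.

Finally we average over $t\in[\tau,2\tau]$. Each pion contributes to $D$ for a range of $t$ of length at most $3b$, so the average of $\langle D\rangle$ is at most $3\eta N$. Collecting terms,

$$
\frac{\mathcal E(N,N)}{N}\le\frac{\langle H\rangle}{N}-\frac{\tau p^2}{2}+9\eta\tau+\frac{C\tau^2(p+\eta)}{\eta^2}.
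$$

For $\eta=p^2/36$ the last three terms add up to at most $-\tau p^2/4+C'\tau^2p^{-3}$. Taking $\tau=p^5/8C'$ proves Eq. (12).

### C. Division into cells

We next split the system into cells at a small energy cost. Averaging over random partitions for this purpose is due to Conlon, Lieb and Yau [11] and to Graf and Schenker [12]. We give a version based on the random planes of Sec. IV A, with $\kappa\le1$, for a state that obeys Eq. (11).

Let $\vartheta$ be smooth and increase from $0$ to $\pi/2$ on $[0,1]$, remaining constant outside this interval. We assign to the two sides of each plane the factors $\cos\vartheta(\hat{\mathbf n}\cdot\mathbf r-s)$ and $\sin\vartheta(\hat{\mathbf n}\cdot\mathbf r-s)$. Only finitely many planes come near the region containing the particles.

A cell $A$ is a choice of side for each plane, and $\theta_A$ is the product of the corresponding factors. Then $\sum_A\theta_A^2=1$, and the average of $\sum_A|\nabla\theta_A|^2$ over the planes is $2\kappa\int\vartheta'^2$.

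For an assignment $\sigma$ of particles to cells, put $\Psi_\sigma=\prod_a\theta_{\sigma_a}(\mathbf r_a)\Psi$. An overbar will denote the average over the planes, and over $\sigma$ with weight $\|\Psi_\sigma\|^2$. By (iii), this localization raises the mean kinetic energy by at most $C\kappa N$.

**Probability of sharing a cell.** Let $u$ be the difference of two independent variables with distribution function $\sin^2\vartheta$, so that $|u|\le1$. For fixed $\hat{\mathbf n}$, the probability that a plane separates two particles at relative position $\mathbf r$ integrates over $s$ to $\mathbb E|\hat{\mathbf n}\cdot\mathbf r+u|$. The Poisson average then gives the probability that they share a cell:

$$
G(r)=e^{-\kappa[r+g(r)]},\qquad g(r)=\frac2r\int_0^r ds\,\big(\mathbb E|s+u|-s\big).
$$

The function $g$ is nonnegative, smooth on $[0,\infty)$, and proportional to $1/r$ for $r\ge1$.

**Interaction between cells.** Keeping only the interactions within cells replaces $W_C$ on average by $W[G/r]$. With $f(r)=e^{-\kappa r}(1-e^{-\kappa g(r)})$, the discarded potential is

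$$
\frac{1-G}{r}=\frac{1-e^{-\kappa r}}{r}+\frac{f(0)}{r}+v(r),\qquad v(r)=\frac{f(r)-f(0)}{r}. \tag{16}
$$

By (ii), the first term contributes at least $-\kappa N$. The properties of $g$ imply that $f(0)$, $|f'(0)|$, $|f''(0)|$, $\int|f'|$ and $\int|f'''|$ are all at most $C\kappa$. By Eq. (11), the second term therefore contributes at least $-C\kappa N$.

The Fourier transform of the third term is

$$
\hat v(q)=\frac{4\pi}{q^2}\int_0^\infty dr\,f'(r)\cos qr .
$$

Estimating it directly, and also after two partial integrations, we find $|\hat v(q)|\le C\kappa\cdot4\pi/[q^2(1+q^2)]$. Hence $v+C\kappa(1-e^{-r})/r$ has a nonnegative Fourier transform, and its value at the origin is at most $C\kappa$. By (ii),

$$
W[v]\ge-C\kappa(W_C-W_Y)-C\kappa N .
$$

By Eq. (11), its expectation is again at least $-C\kappa N$. Altogether, $\langle W_C\rangle\ge\langle W[G/r]\rangle-C\kappa N$.

**Energy of the cells.** Each $\Psi_\sigma$ has the correct statistics within every cell. A cell with $M_A$ pions and $N_A$ leptons thus has energy at least $\mathcal E(M_A,N_A)$. Let $P$ be the number of pions in cells that contain no lepton. These cells have nonnegative energy, and we merge the others using (i). It follows that

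$$
\langle H\rangle\ge\overline{\mathcal E(N-P,N)}-C\kappa N. \tag{17}
$$

### D. Condensate fraction

Put $\varepsilon=\langle H\rangle/N+e_0$ and $\xi=N\sup|\varphi|^2$. We may assume $\varepsilon\le1$ and $\xi\le1$, since otherwise Eq. (8) is trivial. Equation (11) then applies.

We insert Eq. (12) into Eq. (17) and use $\mathcal E(N,N)\ge-e_0N$. By the convexity of $p^7$,

$$
\overline P/N\le C(\varepsilon+\kappa)^{1/7}. \tag{18}
$$

For given lepton positions, let $Q(\mathbf x)$ be the probability that a pion at $\mathbf x$ shares its cell with some lepton. Then

$$
\langle1-Q(\mathbf x_1)\rangle=\overline P/N,\qquad\int d^3x\,Q\le N\int d^3r\,G\le\frac{8\pi N}{\kappa^3}.
$$

The ratio $N_\varphi/N$ is the squared norm of $\int d^3x_1\,\varphi^*(\mathbf x_1)\Psi$. We insert $1=Q+(1-Q)$ into this integral and apply the Cauchy–Schwarz inequality to each part. Since $0\le Q\le1$, this gives

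$$
\frac{N_\varphi}{N}\le\frac{16\pi\xi}{\kappa^3}+\frac{2\overline P}{N}\le\frac{16\pi\xi}{\kappa^3}+C(\varepsilon+\kappa)^{1/7}.
$$

The choice $\kappa=\xi^{7/22}$ yields Eq. (8).

## V. Conclusions

We have included the Coulomb interaction between pions and leptons in the phase diagram of a dense neutrino gas. On the curved branches, for $k\gg\alpha m_\pi$, the transition remains continuous and its position is given through order $\alpha^{3/2}$ by Eq. (3). For ideal gases we have also shown that heating never produces a condensate where there is none at $T=0$.

On the straight segments the nature of the onset changes. Pions appear at the lower threshold (9), either through a first-order transition or with vanishing condensate fraction. This result is rigorous for the Hamiltonian (7), which describes the threshold region at leading order in $\alpha$.

We have not determined which of the two alternatives holds at the physical masses, nor the density at which a sizable condensate develops. The constant in Eq. (8) has not been evaluated, and its exponents are unlikely to be optimal. Neither alternative, however, is the second-order onset found without the Coulomb force. In particular, that transition does not occur in a cold neutrino gas in flavor equilibrium.

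## References

[1] D. T. Son and M. A. Stephanov, Phys. Rev. Lett. **86**, 592 (2001).

[2] H. Abuki, T. Brauner and H. J. Warringa, Eur. Phys. J. C **64**, 123 (2009), arXiv:0901.2477.

[3] M. M. Middeldorf-Wygas, I. M. Oldengott, D. Bödeker and D. J. Schwarz, arXiv:2009.00036.

[4] V. Vovchenko, B. B. Brandt, F. Cuteri, G. Endrődi, F. Hajkarim and J. Schaffner-Bielich, Phys. Rev. Lett. **126**, 012701 (2021).

[5] B. B. Brandt, G. Endrődi, E. S. Fraga, M. Hippert, J. Schaffner-Bielich and S. Schmalzbauer, Phys. Rev. D **98**, 094510 (2018).

[6] J. O. Andersen and M. K. Johnsrud, arXiv:2206.04291.

[7] O. S. Stashko *et al.*, arXiv:2303.06190.

[8] L. L. Foldy, Phys. Rev. **124**, 649 (1961).

[9] G. Gabadadze and R. A. Rosen, arXiv:0806.3692.

[10] C. Fefferman, Rev. Mat. Iberoam. **1**, 1 (1985).

[11] J. G. Conlon, E. H. Lieb and H.-T. Yau, Commun. Math. Phys. **125**, 153 (1989).

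[12] G. M. Graf and D. Schenker, Commun. Math. Phys. **174**, 215 (1995).

[13] I. A. Akhiezer and S. V. Peletminskii, Sov. Phys. JETP **11**, 1316 (1960); E. E. Salpeter, Astrophys. J. **134**, 669 (1961).

[14] J. R. Baxter, Illinois J. Math. **24**, 645 (1980); E. H. Lieb and W. Thirring, Phys. Rev. Lett. **35**, 687 (1975); E. H. Lieb and R. Seiringer, *The Stability of Matter in Quantum Mechanics* (Cambridge University Press, 2010), Chs. 5 and 7.

[15] E. H. Lieb and J. L. Lebowitz, Adv. Math. **9**, 316 (1972).

[16] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Ch. 3.

[17] G. M. Zhislin, Trudy Mosk. Mat. Obshch. **9**, 81 (1960).
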